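# Fano varieties with quotient singularities and nef tangent bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the Campana–Peternell problem for varieties with quotient singularities to the case of Picard number one. We solve it when the general fibers of the elementary contractions have singular loci of dimension at most one. Exactly one series of factors occurs besides rational homogeneous manifolds and weighted projective spaces.

## Introduction

The subject of this paper is a singular version of the following conjecture.

**Conjecture 0.1** (Campana–Peternell [CP]). A Fano manifold whose tangent bundle is nef is rational homogeneous.

Kanemitsu proved it for $n$-folds with Picard number greater than $n-5$ [K1], and reduced the general case to Picard number one [K2]. Dimension six is treated in [O], and Jiang and Li have recently given a proof in all dimensions [JL, Corollary 37.2]. We use their theorem, at present a preprint, throughout.

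A projective variety with quotient singularities has a tangent bundle as an orbifold. We call it a *CP variety* if it is Fano and this bundle is nef. Rational homogeneous manifolds and weighted projective spaces are CP varieties. So are their products, and finite quotients of these which are étale in codimension one.

There are further examples. Let $LG(c)$ be the Lagrangian Grassmannian of $\mathbb C^{2c}$, and put
$$\mathsf L_c=\{(V,W)\in LG(c)\times LG(c)\mid \dim V\cap W\ge c-1\}\qquad(c\ge2).$$
This is a singular CP variety of dimension $c(c+3)/2$ and Picard number two. Its smooth locus is simply connected, and it is not a product. Our main result says that nothing else can be assembled from manifolds and weighted projective spaces.

**Theorem 0.2.** *Let $X$ be a CP variety with simply connected smooth locus. Assume that, for every fiber of every elementary contraction of $X$, the orbifold universal cover is a manifold or a weighted projective space. Then*
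$$X\simeq Y\times\prod_i\mathbb P(w_i)\times\prod_j\mathsf L_{c_j},$$
*where $Y$ is a rational homogeneous manifold and the $\mathbb P(w_i)$ are weighted projective spaces.*

We call a CP variety *standard* if it has a finite cover of this form which is étale in codimension one.

**Theorem 0.3.** *A CP variety $X$ of dimension $n$ is standard in each of the following cases.*

1. *All CP varieties of Picard number one and dimension at most $n-\rho_X+1$ are standard.*
2. *The general fiber of each elementary contraction of $X$ has a singular locus of dimension at most one.*

Case (2) applies if $\dim\operatorname{Sing}X\le1$, if all elementary contractions have relative dimension at most three, or if $\rho_X>n-3$.

This falls short of a complete classification. We do not know whether a CP variety of Picard number one with $\dim \operatorname{Sing}X\ge2$ must be standard. By (1), this is the only remaining question.

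The idea of the proof is as follows. The strata of largest weight in the fibers of a weighted projective fibration sweep out an orbifold $\Sigma$. It has nef tangent bundle and dominates the base. We study how $\Sigma$ meets the fibers of a second contraction. If the intersections have positive dimension, theorems of Borel–Weil and Bott force a product. If they are finite, we compare the weights of the two fibrations with the splitting type of the normal bundle of $\Sigma$, and only $\mathsf L_c$ survives. This is done in Section 3.

We also need rational curves with one orbifold point, which are constructed in Section 2. Orbifold rational curves were used for related purposes in [CT] and [LZ]. The results of Sections 1.1–1.3 and 2, and Lemma 5.1, are auxiliary. We include proofs for lack of references in the required form.

**Convention 0.4.** We work over $\mathbb C$. An *orbifold* is a connected smooth proper Deligne–Mumford stack with projective coarse space. It is *effective* if its generic stabilizer is trivial, and *well formed* if its stabilizers are trivial in codimension one. We identify well formed orbifolds with projective varieties with quotient singularities. Weighted projective spaces are regarded as stacks.

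A *CP orbifold* is a Fano orbifold with nef tangent bundle. The coarse space of a Fano orbifold underlies a klt log Fano pair. Thus the cone and base point free theorems apply, $H^i(\mathcal O)=0$ for $i>0$, and the fundamental group is finite [Br].

We write $\widetilde X$ for the universal cover of the effective orbifold obtained from $X$ by removing the generic stabilizer. Fibers of contractions carry their reduced structure. $\mathbb P(E)$ denotes the bundle of lines in $E$.

## 1. Preliminaries

### 1.1. Vector bundles

**Lemma 1.1.** *Let $X$ be an orbifold with nef tangent bundle.*

1. *Let $Y$ be proper, reduced and connected, with a morphism to $X$. Every homomorphism from a nef bundle on $Y$ to $S^k\Omega_X|_Y$ has constant rank.*
2. *Every effective divisor on $X$ is nef.*

*Proof.* (1) We may assume that $Y$ is a smooth curve. The image has degree $\ge0$ and its saturation has degree $\le0$, so they coincide.

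(2) Let $k$ be the multiplicity of a divisor $D$ at the general point of a curve $\Gamma$. The leading form of an equation of $D$ is a nonzero section of $S^k\Omega_X(D)|_\Gamma$. Hence $D\cdot\Gamma\ge0$. ∎

**Lemma 1.2.** *Let $V$ be a vector bundle on a simply connected effective orbifold $X$.*

1. *If $V$ becomes trivial after a proper surjective base change, then $V$ is trivial.*
2. *Suppose that $X$ is chain connected by proper families of morphisms $\mathbb P^1\to X$. If $V$ is trivial on all members, then $V$ is trivial. If $\operatorname{End}V$ is trivial on all members, then $V$ is a sum of copies of a line bundle.*

*Proof.* (1) By Stein factorization we may assume that the base change is finite, normal and Galois. The inertia groups act trivially on the space of sections of the pulled-back bundle. They generate the Galois group, because $X$ is simply connected. So the sections descend.

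(2) The bundle is trivial on the spaces of chains starting at a fixed point, and (1) applies. If $\operatorname{End}V$ is trivial, it is a constant matrix algebra, which splits $V$. ∎

### 1.2. Contractions of CP orbifolds

For manifolds, the next statement is [DPS, Theorem 5.2] and [SW, Theorem 4.4].

**Proposition 1.3.** *Let $X$ be an effective CP orbifold and $\varphi$ the contraction of an extremal face.*

1. *The target is the coarse space of an effective orbifold $B$ such that $\varphi\colon X\to B$ is smooth.*
2. *Every fiber $F$ is a CP orbifold. The covers $\widetilde F$ map to $X$ with trivial normal bundle, and locally on $B$ they form a smooth proper family.*

*Proof.* Let $Z$ be the target, $r=\dim Z$, and $F$ the fiber over $z$. Take $0\neq h\in\mathfrak m_z$. By Lemma 1.1(1), the leading form of $h$ along a curve in $F$ vanishes nowhere. So $h$ has the same order $k$ at all points of $F$. Its leading form defines a map $S^{k-1}T_X|_F\to\Omega_X|_F$. The sum $V$ of the images of these maps is a subbundle, and all leading forms at $x\in F$ belong to $\operatorname{Sym}V_x$.

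Choose algebraically independent $h_1,\dots,h_r\in\mathfrak m_z$. By Bézout's theorem, a nonzero polynomial of degree $d$ in them has order $O(d)$ at $x$. Counting dimensions gives $\operatorname{rank}V\ge r$.

The derivatives of $h$ of order $k-1$ vanish on $F$, and as $h$ varies their differentials span $V_x$. Since $\operatorname{codim}F\le r$, the fiber $F$ is smooth of codimension $r$ with conormal bundle $V$.

Take a general smooth pointed curve $(T,0)\to(Z,z)$. As $\varphi$ is equidimensional, $X\times_ZT$ is irreducible. After a base change, its normalization $Y$ has a reduced connected special fiber $Y_0$, which surjects onto $F$.

The forms $dh$ span a submodule of rank $r$ in the direct image of $\Omega_X|_Y$. A local basis of its saturation restricts to $r$ linearly independent sections on $Y_0$. They annihilate $T_F$, so they trivialize $V|_{Y_0}$ by Lemma 1.1(1). Hence $F$ is a CP orbifold.

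Since $H^1(\mathcal O)=0$ on the universal cover of $F$, it remains to see that $V$ is trivial there. The generic stabilizer of this cover is abelian, so $V$ splits into eigenbundles under it. By Lemma 1.2(1), their endomorphism bundles are trivial. Thus each is a sum of numerically trivial line bundles, and these are trivial on a simply connected Fano orbifold.

The deformations of the map from this cover to $X$ therefore form a smooth family over an $r$-dimensional disc, which is étale over $X$. In particular the cover is effective. All members are contracted by $\varphi$. So the fibers of $\varphi$ are the leaves of a foliation with finite holonomy, and the local leaf spaces give $B$. ∎

### 1.3. Rational curves

Let $\mathbb P(1,m)$ have coordinates $(t,v)$, and let $o=\{t=0\}$. Every vector bundle on it is a sum of line bundles $\mathcal O(k)$ [MT], and $\deg\mathcal O(k)=k/m$.

By a *rational curve* on $X$ we mean a nonconstant representable morphism $f\colon\mathbb P(1,m)\to X$. It is *untwisted* if $m=1$ and a *teardrop* if $m\ge2$. Its *monodromy* is the image of $e^{2\pi i/m}$ in the stabilizer of $f(o)$. If the monodromy acts on a bundle $V$ by $e^{2\pi i\alpha}$, then the summands of $f^*V$ have degrees in $\alpha+\mathbb Z$. Rational curves lift along proper étale morphisms, possibly with larger $m$.

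Every Fano orbifold of positive dimension contains a rational curve. Indeed, Mori's proof [Mo] applies to twisted stable maps [AV], since an unmarked leaf of a degenerate curve has at most one orbifold point (compare [CT], [LZ]).

It follows that the base $B$ in Proposition 1.3 is a CP orbifold: $T_B$ is nef, and each extremal ray of $B$ contains a rational curve. If $X$ is simply connected, then so is $B$.

On a CP orbifold the moduli stacks of rational curves are smooth, and evaluation away from $o$ is smooth. A component is called *unsplit* if it is proper. By bend-and-break, only finitely many members of an unsplit family pass through two distinct points.

**Proposition 1.4.** *Let $X$ be an effective CP orbifold.*

1. *A rational curve of least degree in an extremal ray lies in an unsplit family. So does a teardrop of least degree among all teardrops.*
2. *Every unsplit family spans an extremal ray, and $\operatorname{NE}(X)$ is simplicial. The fibers of a contraction are chain connected by unsplit families spanning its rays.*
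3. *If $X$ is simply connected and $F$ is a fiber of a contraction, then $\operatorname{NE}(\widetilde F)$ maps isomorphically onto the contracted face.*

*Proof.* (1) A reducible limit has at least two noncontracted components. In the first case, an unmarked leaf is a rational curve of smaller degree in the ray. In the second case, start at $o$ and pass through nodes with nontrivial monodromy as long as possible. This ends at a teardrop of smaller degree.

(2) Given unsplit families $C_1,\dots,C_k$, let $X\dashrightarrow Q$ be the almost holomorphic quotient by their chains. Curves in its general fiber $G$ lie in the span of the $C_i$ [Ko1, IV.3.13.3, IV.4.16].

The pull-back of an ample divisor on $Q$ is effective, hence nef, hence semiample. It defines a contraction with general fiber $G$. By Proposition 1.3, each ray of the contracted face contains a curve in $G$. So the span of the $C_i$ cuts out a face of $\operatorname{NE}(X)$, which gives (2).

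(3) The universal covers of the fibers, based at $x\in X$, form a smooth proper family over $X$. Their second homology groups form a constant local system. Thus all lifts to $\widetilde F$ of members of one family $C_i$ have the same class. These lifts chain connect $\widetilde F$, so they span $N_1(\widetilde F)$. ∎

For manifolds, simpliciality is due to [MOSW].

### 1.4. The varieties $\mathsf L_c$

**Proposition 1.5.** *$\mathsf L_c$ is a simply connected well formed CP orbifold of Picard number two, and is not a product.*

*Proof.* The fiber of either projection over $V$ is the union of the lines through $V$. This is the cone $\mathbb P(1^c,2)$ over the quadratic Veronese variety. So $\mathsf L_c$ is simply connected with Picard number two. Both of its rays are $K$-negative, so it is Fano. It is not a product, since it is singular while both bases are smooth.

The symplectic group is transitive off the diagonal. Hence the tangent bundle is nef on curves not contained in the diagonal. Along the diagonal it is $T_{LG(c)}\oplus N$ with $S^2N\simeq T_{LG(c)}$, so it is nef there too. ∎

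## 2. Existence of teardrops

The proof below corrects a continuous sphere by inserting many rational curves. The general idea is that of the grafting in [G].

**Proposition 2.1.** *A simply connected effective CP orbifold $X$ without teardrops is a manifold.*

*Proof.* Suppose that some stabilizer has an element of order $m\ge2$.

*Step 1: a family of very free curves.* By Proposition 1.4, any two points are joined by a chain of rational curves. We may replace the curves by untwisted covers. Such chains are smoothable, so $X$ has very free untwisted curves.

We now use Kollár's argument [Ko2]. Over $K=\mathbb C(X)$, attach to a constant curve all conjugates of a very free curve through the generic point. This gives a smooth $K$-point of the space of pointed stable maps, and its component is geometrically irreducible.

We obtain a family $\mathcal H$ of very free maps $\mathbb P^1\to X$ such that $\mathrm{ev}_0\colon\mathcal H\to X$ is smooth with connected general fiber. The complement of its image has codimension at least two.

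*Step 2: loops.* Say that two real analytic loops $\gamma,\gamma'$ in $X$ are *joined* if there is a real analytic loop of very free maps $\Phi_t$ with $\Phi_t(0)=\gamma(t)$ and $\Phi_t(\infty)=\gamma'(t)$. This is an open condition, because $(\mathrm{ev}_0,\mathrm{ev}_\infty)$ is smooth at very free maps.

Suppose that a loop $\delta$ lifts to $\mathcal H$. Compose the lift with a double cover of $\mathbb P^1$ sending $0$ and $\infty$ to $0$. This shows that any two analytic loops near $\delta$ are joined.

Choose a general representable map $f$ from a disc with one orbifold point of order $m$. Let $\gamma_0$ be its restriction to the unit circle in the coarse coordinate $t$. Contract $\gamma_0$ by a homotopy in general position. Each loop of this homotopy lifts to $\mathcal H$. By compactness there are analytic loops $\gamma_0,\dots,\gamma_k$ such that consecutive loops are joined and $\gamma_k$ is constant. We extend them holomorphically to a neighborhood of the circle.

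*Step 3: gluing.* Let $f$ be defined on an orbifold disc of radius greater than $r$, and let $\gamma$ be holomorphic near $|t|=r$. Suppose that their restrictions to this circle are joined by $\Phi$. Extend $\Phi$ to a thin annulus $A=\{r-2\varepsilon<|t|<r+2\varepsilon\}$.

Using tubular neighborhoods of the graphs, describe the maps near $f$, and those near $\gamma$, by small $\mathbb C^n$-valued functions of $t$. By smoothness of $(\mathrm{ev}_0,\mathrm{ev}_\infty)$, the family extends to $\Phi(t,a,b;w)$, for small $a,b\in\mathbb C^n$, with coordinate $a$ at $w=0$ and $b$ at $w=\infty$. For small holomorphic functions $a,b$ on $A$ put
$$F(t)=\Phi\bigl(t,a(t),b(t);(t/r)^N\bigr).$$

Let $A_-$ and $A_+$ be the inner and outer collars of $A$ of width $\varepsilon$. On them $F$ has coordinates $a+E_-(a,b)$ and $b+E_+(a,b)$, respectively. The operators $E_\pm$ and their derivatives tend to zero uniformly as $N\to\infty$.

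Let $P_-$ be the negative part of the Laurent expansion on $A_-$, and $P_+$ the positive part on $A_+$. Both are bounded operators into the bounded holomorphic functions on $A$.

For large $N$, the contraction principle solves $a=-P_-E_-(a,0)$. Then $F|_{A_-}$ has small coordinates and no negative Laurent coefficients. So $F$ extends over the orbifold disc, and it is arbitrarily close to $\gamma$ on $A_+$.

Apply this successively to $\gamma_1,\dots,\gamma_{k-1}$, on slightly increasing circles. For the constant loop $\gamma_k$, solve instead
$$a=-P_-E_-(a,b),\qquad b=-P_+E_+(a,b).$$
Now $F$ also extends over $t=\infty$, and we obtain a teardrop. ∎

**Corollary 2.2.** *Let $X$ be a simply connected effective CP orbifold. If $\widetilde F$ is a manifold for all fibers $F$ of elementary contractions, then $X$ is a rational homogeneous manifold.*

*Proof.* A teardrop of least degree would span an extremal ray, and so would lift to some $\widetilde F$. Hence $X$ is a manifold, and [JL] applies. ∎

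## 3. CP orbifolds with Picard number two

### 3.1. Twisted rays

**Notation 3.1.** Let $X$ be a simply connected effective CP orbifold, and let $R$ be an extremal ray with contraction $\varphi\colon X\to B$. We call $R$ *untwisted* if the covers $\widetilde F$ of the fibers are manifolds. We call it *twisted* if they are all isomorphic to
$$P=\mathbb P(a_1,\dots,a_c,m^{p+1}),\qquad a_j<m,\quad c\ge2,\quad p\ge0.$$
Every singular well formed weighted projective space has this shape.

Let $(u,x)$ be the coordinates of $P$. The *top stratum* is $\{u=0\}$, and $g=e^{2\pi i/m}$ generates its stabilizer. The teardrops
$$(t,v)\longmapsto(t^{a_1}u_1,\dots,t^{a_c}u_c,\ t^mx'+vx)$$
in the fibers form an unsplit family $C$ with monodromy $g$.

The pairs consisting of $g$ and a point of a top stratum form a component $\Sigma$ of the inertia stack of $X$. The action of $g$ gives a splitting
$$T_X|_\Sigma=T_\Sigma\oplus N,$$
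so both summands are nef. Since $g$ acts trivially on $\varphi^*T_B$, the map $\Sigma\to B$ is smooth and surjective, with fibers covered by $\mathbb P^p$. Put $S=\widetilde\Sigma$. Then $\rho_S\le\rho_B+1$, and $S\simeq B$ if $p=0$.

In the rest of this section $\rho_X=2$. The subscripts $1,2$ refer to the two rays.

**Lemma 3.2.** *Let $\mathcal R\to W$ be a $\mathbb P^1$-bundle over a projective base, with a section $s$ of conormal class $\psi$. Let $h\colon\mathcal R\to B$ be a morphism, $b=\dim B$, and $\xi$ an ample class on $B$ of degree $e>0$ on the rulings. Put $\xi_0=(hs)^*\xi$. Then*
$$\sum_{k=0}^b\xi_0^k(\xi_0+e\psi)^{b-k}=0 .$$
*If $hs$ is surjective, then no section is disjoint from $s$.*

*Proof.* We have $h^*\xi=\xi_0+e(s+\psi)$ and $(s+\psi)^2=\psi(s+\psi)$. The formula is the push-forward of $h^*\xi^{b+1}=0$.

On a disjoint section, $h^*\xi$ would restrict to $\xi_0+e\psi$. All terms of the sum would then be products of nef classes, while $\xi_0^b\ne0$. ∎

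### 3.2. A twisted ray and an untwisted ray

**Proposition 3.3.** *If $R_1$ is twisted and $R_2$ is untwisted, then $X\simeq\widetilde F_1\times\widetilde F_2$.*

*Proof.* Put $G=\widetilde F_2$. This is a rational homogeneous manifold of Picard number one. If we base it at a point $z\in\Sigma_1$, then $g_1$ acts on it. Let $G'$ be the fixed component through $z$.

*Step 1: $G'=G$.* The variety of lines through $z$ in $G$ is smooth, irreducible and rational [LM]. So it has a $g_1$-fixed point. Such invariant lines form a proper family dominating $\Sigma_1$, and hence $B_1$. If $g_1$ rotated them, their two fixed points would contradict Lemma 3.2 for $h=\varphi_1$. Thus $G'$ contains a line of $G$.

It follows that $S_1$ has rational curves in $R_2$, and also in $R_1$ if $p_1\ge1$. So $S_1$ is Fano. Its elementary contractions have fibers covered by $G'$ and $\mathbb P^{p_1}$. By Corollary 2.2, $S_1$ and $B_1$ are rational homogeneous. In particular $G'$ embeds into $B_1$ as a Schubert variety, hence as a linear section [R], and the lines of $G$ map to lines of $B_1$.

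The differential of $\varphi_1$ kills the nontrivial eigenspaces of $g_1$. So a line of $G$ through $z$ maps to a line tangent to $G'$, which must lie in $G'$. Since $\varphi_1$ is finite on $G$, the varieties of lines through $z$ in $G$ and in $G'$ have the same dimension. Therefore every line meeting $G'$ lies in $G'$, and $G'=G$.

*Step 2: the relative Cox ring.* The group $\pi_2(B_1)$ is generated by a line, which lifts to an untwisted curve in $R_2$. The homotopy sequence shows that $F_1=P$. It also gives a line bundle $\mathcal O(1)$ on $X$ which restricts to $\mathcal O_P(1)$ and has degree zero on $R_2$.

The algebra $\bigoplus_k\varphi_{1*}\mathcal O(k)$ is locally a polynomial algebra. Let $V_w$ be its bundle of generators of weight $w$. Then
$$N_1=\bigoplus_{a<m}V_a^\vee\otimes\mathcal O(a).$$
By Step 1, $N_1$ is a summand of $\varphi_2^*T_{B_2}$, so it is trivial on curves in $R_2$. By Lemma 1.2, $V_a$ is trivial for $a<m$. As $H^1(B_1,\mathcal O)=0$, the coordinates $u_j$ extend to global sections.

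Put $E=V_m^\vee$. Then $S_1=\mathbb P(E)$, and $E^\vee$ is an irreducible homogeneous bundle generated by its sections. The extension
$$0\to\mathbb C[u]_m\otimes\mathcal O\to\varphi_{1*}\mathcal O(m)\to E^\vee\to0$$
defines a weighted homogeneous polynomial map $\kappa\colon\mathbb C^c\to H^1(B_1,E)$.

*Step 3: $h^1(E)\le1$.* Let $\beta$ be the simple root defining $B_1$. The highest weight of $E$ is $\mu=\omega-k\omega_\beta$, where $\omega$ is zero or a fundamental weight different from $\omega_\beta$. By Bott's theorem [Bo], $H^1(E)$ vanishes unless $k\ge2$ and $\nu=\mu+(k-1)\beta$ is dominant. In that case it is the irreducible module attached to $\nu$.

If $\beta$ has no neighbor in the Dynkin diagram, then $S_1=\mathbb P^{p_1}\times\mathbb P^1$ and $k=0$. If $\gamma$ is a neighbor, dominance forces $\omega=\omega_\gamma$, $k=2$ and $\langle\beta,\gamma^\vee\rangle=-1$. So $\gamma$ is the only neighbor, and $\nu=0$.

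*Step 4: conclusion.* Since $c\ge2$, there is $u\ne0$ with $\kappa(u)=0$. This gives a section $\sigma$ of $\varphi_1$ such that $\sigma^*T_{\varphi_1}$ is an extension of a trivial bundle by $E$. This bundle is a summand of $\sigma^*T_X$, so $c_1(E)$ is nef. As $E^\vee$ is globally generated, $E$ is trivial. Hence $\kappa=0$ and $X\simeq P\times B_1$. ∎

### 3.3. Two twisted rays

The main result of this section is the following.

**Theorem 3.4.** *If $X$ is well formed and both rays are twisted, then $X\simeq\widetilde F_1\times\widetilde F_2$ or $X\simeq\mathsf L_c$.*

**Lemma 3.5.** *Base $\widetilde F_2$ at $z\in\Sigma_1$. The fixed component of $g_1$ through $z$ contains the top stratum of $\widetilde F_2$.*

*Proof.* We may take $z$ general. Lift $g_1$ to the affine cone so that it fixes a lift of $z$, and diagonalize it. Suppose that a coordinate of top weight has eigenvalue different from $1$. Then $g_1$ rotates the member of $C_2$ which joins the corresponding coordinate point to $z$.

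The closure of these rotated curves is a proper family dominating $\Sigma_1$. The two fixed points give disjoint sections, contrary to Lemma 3.2. ∎

The same holds with the subscripts exchanged. In particular $\Sigma_1$ and $\Sigma_2$ meet. At such a point $g_1$ and $g_2$ commute, since automorphisms of a weighted projective space preserve the grading. Let $\Sigma_0$ be a component of their common fixed locus, and $S_0=\widetilde\Sigma_0$. We have
$$T_X|_{\Sigma_0}=T_{\Sigma_0}\oplus N_1'\oplus N_2'\oplus K,\qquad T_{\varphi_i}|_{\Sigma_0}=T_i\oplus N_i'\oplus K .$$
Here only $g_i$ acts nontrivially on $N_i'$, both elements act nontrivially on $K$, and $T_i\subset T_{\Sigma_0}$ is tangent to the top strata.

On the universal cover of the stack $\Sigma_0$ we split the normal bundle into *eigenbundles* under $g_1$, $g_2$ and the generic stabilizer, which is abelian.

**Lemma 3.6.** *If $K=0$, then $X\simeq\widetilde F_1\times\widetilde F_2$.*

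*Proof.* Now $g_1$ acts trivially on $\widetilde F_2$. If $p_1=0$, then $S_1$ has Picard number one and equals $\widetilde F_2$. Otherwise $S_1$ is a CP orbifold to which Proposition 3.3 applies. In both cases $S_1\simeq\mathbb P^{p_1}\times\widetilde F_2$.

So the finite morphism $X\to B_1\times B_2$ is étale along $\Sigma_1$, and likewise along $\Sigma_2$. Its ramification divisor has degree zero on both rays, and is therefore empty. The target is simply connected. ∎

**Lemma 3.7.** *If $K\ne0$, then $p_1=p_2=0$ and $N_1'=N_2'=0$.*

*Proof.* Suppose first that $p_1=0$, so that $\rho_{S_1}=1$. If $\Sigma_1$ contained a curve in $R_2$, it would lie in a fiber $F_2$. Since $\dim F_2\le\dim B_1=\dim\Sigma_1$, this would give $K=0$. So the fixed component in Lemma 3.5 is a point, that is, $p_2=0$ and $N_2'=0$. By symmetry $N_1'=0$.

It remains to exclude $p_1,p_2\ge1$. In this case $S_1$ is a CP orbifold of Picard number two. Let $S_1\to Z$ be its contraction of $R_2$. Then $S_0\to Z$ is smooth with fibers covered by $\mathbb P^{p_2}$. Thus $S_0$ has Picard number two, and its rays are spanned by the lines of the two top strata. By Corollary 2.2 it is rational homogeneous.

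By Lemma 1.2, each eigenbundle is a sum of copies of a line bundle. The line bundles in $K$ are ample and those in $N_1'$ are nef.

Let $P'\subset\widetilde F_1$ be the fixed component of $g_2$. Along the top stratum, $\varphi_2$ is an immersion on $P'$ with normal bundle
$$Q=T_{S_0}/(T_1\oplus T_2).$$
Since $\varphi_2$ is finite on $\widetilde F_1$, we have $\operatorname{rank}K\le\operatorname{rank}Q$. For the same reason, the local equations of $\varphi_2(P')$ do not all vanish on $\widetilde F_1$. Their terms of least order along the top stratum give a nonzero homomorphism $S^j(N_1'\oplus K)\to Q$ which kills $S^jN_1'$. So $Q$ has an ample invertible subsheaf, say of weight $\lambda$.

By the Borel–Weil theorem, there is a root $\theta$ such that $\theta-\lambda$ is dominant. Then $\theta$ is a dominant root involving two fundamental weights. This happens only for $\theta=\omega_1+\omega_s$ in type $A_s$. Hence $S_0$ is the point–hyperplane incidence variety of $\mathbb P^s$, and $\operatorname{rank}K=\operatorname{rank}Q=1$.

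The fibers of $S_1\to B_1$ now map to hyperplanes of $Z=\mathbb P^s$. This defines a nonconstant, hence finite, morphism from $B_1$ to the dual projective space. So $\dim S_1\le2s-1=\dim S_0$, and $N_2'=0$. But then $c_2=1$, a contradiction. ∎

From now on $K\ne0$. By Lemma 3.7 we can identify $S_0$, $B_1$ and $B_2$ with one orbifold $B$, of dimension $b$. Write $\Sigma$ for the universal cover of $\Sigma_0$. Its normal bundle $N=K=\bigoplus N_\chi$ has rank $c$. Let $g_1$ and $g_2$ act on the eigenbundle $N_\chi$ by $e^{2\pi i\alpha_\chi}$ and $e^{2\pi i\beta_\chi}$, where $0<\alpha_\chi,\beta_\chi<1$.

The images $\ell=\varphi_1(C_2)$ are untwisted curves on $B$, marked by $o$. We also regard them as curves on $\Sigma$. Put $\xi=-K_B$.

**Lemma 3.8.** *We have $\widetilde F_1\simeq\widetilde F_2\simeq\mathbb P(1^c,2)$, $\xi\cdot\ell=c+1$ and $\deg N|_\ell=1$.*

*Proof.* Put $e=\xi\cdot\ell$, $e'=\xi\cdot\varphi_2(C_1)$ and $q=e/e'$. Both $e$ and $e'$ are integers. Since $\varphi_1$ and $\varphi_2$ agree on $\Sigma$, we have $\ell\equiv C_2+qC_1$ on $X$.

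Consider the family of the covers $\widetilde F_1$ over $\Sigma$. It is étale over $X$. Normalize its line bundle $\mathcal O(1)$ to be trivial along $\Sigma$. Then $\mathcal O(1)$ has degree $-q/m_1$ on $C_2$.

The bundle $N_\chi\otimes\mathcal O(m_1\alpha_\chi)$ restricts along the top strata to the $\chi$-part of their normal bundle. So its summands on $C_2$ have degrees in $\beta_\chi+\mathbb Z$. Hence the summands of $N|_\ell$ have degrees
$$\beta_j+q\alpha_j+k_j\ge0,\qquad k_j\in\mathbb Z,\quad j=1,\dots,c.$$

We have $-K_X\cdot C_1=1+\sum\alpha_j$ and $-K_X\cdot C_2=1+\sum\beta_j$. Computing $-K_X\cdot\ell$ in two ways gives
$$e=1+q-\sum k_j .$$
So $q$ is an integer. By symmetry $1/q$ is an integer too. Thus $q=1$, and $k_j\ge-1$ for all $j$.

The curves $\ell$ with a given marked point form a family of dimension $c-1$, because $\varphi_1$ is finite on $\widetilde F_2$. Their deformation space has dimension $e-2$. Therefore
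$$\sum(k_j+1)=c+2-e\le1.\tag{3.8.1}$$

We claim that no eigenbundle $N_\chi$ has $k_j=-1$ for all its summands. Otherwise this holds on every $\ell$, since the total degree is constant. By Lemma 1.2, $N_\chi$ is then a sum of line bundles of class $\nu\xi/e$, where
$$0\le\nu=\alpha_\chi+\beta_\chi-1<\beta_\chi .$$

Let $M\to\Sigma$ be the weighted projective bundle parametrizing the curves $C_2$. Let $\psi$ be the conormal class of the section $o$ in the family of coarse curves. The coordinates $u_j$, taken in order of increasing weight, have no common zero. Together with the Leray–Hirsch theorem this gives
$$H^*(M,\mathbb Q)=H^*(B,\mathbb Q)[\psi]\Big/\Big(\prod_\chi c_{\mathrm{top}}\big(N_\chi\otimes\psi^{\beta_\chi}\big)\Big).$$
By Lemma 3.2, the polynomial $\sum_k\xi^k(\xi+e\psi)^{b-k}$ is divisible by $\beta_\chi\psi+\nu\xi/e$ in $H^*(B,\mathbb Q)[\psi]$. Substituting the root of this factor, we obtain
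$$\xi^b\sum_{k=0}^b(1-\nu/\beta_\chi)^k=0 .$$
This is absurd, and the claim follows.

By (3.8.1), $N$ is a single eigenbundle, $e=c+1$, and $(k_j)=(0,-1,\dots,-1)$. Thus $\widetilde F_i=\mathbb P(a_i^c,m_i)$, and $a_i=1$ since $\widetilde F_i$ is well formed. As $c\ge2$, some $k_j$ equals $-1$. So $1/m_1+1/m_2\ge1$, and $m_1=m_2=2$. ∎

*Proof of Theorem 3.4.* By Lemma 3.6 we may assume $K\neq0$. By Lemma 3.8, the curves $\ell$ fill a whole component of the space of pointed stable maps to $B$, and none of them is reducible. In particular none is a multiple cover of a rational curve, since such covers degenerate.

We show that $B$ has no teardrop. Otherwise take a teardrop $\Gamma$ of least degree. As $\det N$ is ample, $N|_\Gamma$ has a summand of positive degree. This lifts $\Gamma$ to $M=\mathbb P(N)$ with $\psi\cdot\Gamma<0$. The corresponding curves $\ell$ form a ruled surface on which $\Gamma$ is a section of positive square.

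A section of nonpositive square has smaller degree in $B$, so its monodromy in $B$ is trivial. The local group thus acts on the ruling over $o$ with two fixed points, and exactly one of them has nontrivial monodromy in $B$. This ruling is a multiple cover of a teardrop, a contradiction.

By Proposition 2.1 and [JL], $B$ is rational homogeneous. Its spaces of stable maps are irreducible [KP], so the curves $\ell$ are lines. Hence $\mathbb P^{c-1}$ surjects onto the variety of lines through a point, and the hyperplane class pulls back to $\psi=\mathcal O(2)$. By [La] that variety is a projective space. By the list in [LM], $B$ is $\mathbb P^c$ or $LG(c)$.

Suppose that $B=\mathbb P^c$. The tangent directions of the lines give $c_c(T_B\otimes\psi)=0$ on $\mathbb P(N)$. Comparison with the defining relation of $\mathbb P(N)$ gives $c_1(T_B)=2c_1(N)$, that is, $c=1$. So $B=LG(c)$.

Now each $\widetilde F_2$ maps birationally onto a cone of lines. Thus $(\varphi_1,\varphi_2)$ is finite and birational onto $\mathsf L_c$, and $X\simeq\mathsf L_c$. ∎

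## 4. Products of CP orbifolds

Let $X$ be a simply connected effective CP orbifold. We say that two rays *commute* if the universal covers of the fibers of the face they span are products of two factors of Picard number one.

**Lemma 4.1.** *Let $I\sqcup J$ be a partition of the extremal rays such that each ray of $I$ commutes with each ray of $J$. Then $X\simeq B_I\times B_J$, where $B_I$ and $B_J$ are the bases of the two contractions.*

*Proof.* We use induction on $\rho_X$. There is nothing to prove if $|I|=|J|=1$, so we may assume $|J|\ge2$. Apply the inductive hypothesis to the fibers of the faces $I\cup\{j\}$. It shows that $\det T_{\varphi_I}$ has degree zero on every ray of $J$.

The equivalence relations defined by $\varphi_I$ and $\varphi_J$ commute, and together they connect $X$. So every fiber of $\varphi_J$ is finite and surjective over $B_I$. Its ramification divisor is numerically trivial, hence empty. Thus $X\to B_I\times B_J$ is étale, and so it is an isomorphism. ∎

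*Proof of Theorem 0.2.* Each ray of $X$ is twisted or untwisted. By Proposition 1.4(3), Section 3 applies to the universal covers of the fibers of two-dimensional faces. So a twisted ray commutes with every untwisted ray. Two twisted rays either commute, or span a face whose fibers are covered by some $\mathsf L_c$. In the second case we call them *linked*.

Suppose that $R_1$ is linked to two rays $R_2$ and $R_3$. Then $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ have the same image, and $S_1$ maps isomorphically onto both $B_1$ and $B_2$. It contains a curve in the interior of $R_1+R_3$. The image of this curve is extremal on $B_1$ but not on $B_2$, a contradiction.

So the rays fall into mutually commuting blocks: the set of untwisted rays, single twisted rays, and linked pairs. By Lemma 4.1, $X$ is the product of the corresponding factors. The first is rational homogeneous by Corollary 2.2. The others are weighted projective spaces and varieties $\mathsf L_c$. ∎

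## 5. CP varieties with small singular locus

The following lemma adapts Mori's characterization of projective space [Mo].

**Lemma 5.1.** *Let $X$ be a simply connected well formed CP orbifold of dimension $n\ge2$ with an unsplit family of teardrops. Suppose that, for some point $z$, there are members with $f(o)=z$, and $f^*T_X$ is ample for all of them. Then $X$ is a weighted projective space.*

*Proof.* Let $H$ be a component of the space of these members, parametrized and framed at $o$. Let $E$ be the bundle on the coarse line formed by the sections of $f^*T_X$ that vanish at $o$. It is nef, and $T_fH=H^0(E)$.

Evaluation at a second point is smooth, with fibers of dimension $\deg E$. By bend-and-break $\deg E=1$. Let $M$ be the quotient of $H$ by reparametrization. The universal curve over $M$ is then étale over $X$ away from the section $o$.

Choose coordinates at $z$ on which the monodromy has weights $1\le w_j\le m$. Take the coefficient of $t^{w_j}$ in the $j$-th coordinate of $f$. This defines a map $H\to\mathbb C^n$, which is smooth since $E$ is globally generated. It is invariant under the translations $v\mapsto v+\gamma t^m$ and equivariant for the scaling of $t$.

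So it induces a proper étale map $M\to\mathbb P(w)$, which is an isomorphism. Contracting the section $o$ of the universal curve gives $\mathbb P(w,m)$. The resulting map to $X$ is finite and étale in codimension one, hence an isomorphism. ∎

**Proposition 5.2.** *Let $X$ be a singular CP variety of Picard number one with simply connected smooth locus $X^\circ$. If $\dim\operatorname{Sing}X\le1$, then $X$ is a weighted projective space.*

*Proof.* By Propositions 2.1 and 1.4 there is an unsplit family of teardrops. Let $U$ be its universal curve, and $U^\circ$ the preimage of $X^\circ$. The orbifold points define a smooth surjection $\sigma$ from the family to a component $\Sigma$ of the inertia stack. If $\Sigma$ is a point, no $f^*T_X$ has a trivial summand, and Lemma 5.1 applies.

Let $\dim\Sigma=1$, so that $n\ge3$. The fibers of $U^\circ\to X^\circ$ are finite over $\Sigma$ by bend-and-break.

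Suppose that they are finite. Then the image of $U$ in $X\times\Sigma$ is finite and birational over $X$. This gives a nonconstant morphism from $X$ to a curve, contrary to $\rho_X=1$.

So $U^\circ\to X^\circ$ is a smooth family of connected curves. As $X^\circ$ is simply connected and has only constant holomorphic functions, this family is a product or a $\mathbb P^1$-fibration.

Let $A$ be the pull-back of $\mathcal O(1)$ under $\sigma$ and a finite map $\Sigma\to\mathbb P^1$. It has two sections without common zeros, so its Deligne pairing $\langle A,A\rangle$ over $X^\circ$ is trivial. In the product case it follows that $\sigma$ factors through the curve. In the other case $A$ is a rational multiple of $K_{U^\circ/X^\circ}$.

In both cases the ramification divisor of $U^\circ\to X^\circ\times\Sigma$ is torsion on a general fiber $\sigma^{-1}(z)$. This fiber is finite over $X^\circ$, so its regular functions are locally constant. Hence it misses the ramification divisor.

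Thus the universal curve of the teardrops with orbifold point $z$ is étale over $X$ in codimension one away from the section $o$. By purity it is étale everywhere away from that section. So $f^*T_X$ is ample for these teardrops, and Lemma 5.1 applies. ∎

*Proof of Theorem 0.3.* Consider the universal cover $\widetilde X$, and let $F$ be a fiber of one of its elementary contractions. By Propositions 1.3 and 1.4, $\widetilde F$ is a simply connected well formed CP orbifold of Picard number one. Its dimension is at most $n-\rho_{\widetilde X}+1\le n-\rho_X+1$. In case (1), $\widetilde F$ is therefore a manifold or a weighted projective space.

In case (2), note that each extremal ray of $\widetilde X$ maps onto an extremal ray of $X$, because $\operatorname{NE}(\widetilde X)$ is simplicial. So $\widetilde F$ has a singular locus of dimension at most one for general $F$, and by deformation for every $F$. Proposition 5.2 gives the same conclusion as before.

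In both cases Theorem 0.2 applies to $\widetilde X$. ∎
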